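\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
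\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}:}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{result*}{Main result}

\begin{document}

\title{Global continuation and uniqueness of KdV waves\\ in atomic chains with nonlocal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann and Mikikits-Leitner constructed locally unique near-sonic solitary waves in chains whose particles interact with $M$ neighbors on each side. They asked whether these waves are unimodal and whether they continue uniquely to larger speeds. We prove unimodality for all convex potentials. For forces of at most quadratic growth we then show that each possible supersonic speed carries exactly one positive wave, and that this wave is nondegenerate, if $M=2$ or if $M$ is arbitrary and all potentials coincide. The same holds for quadratic forces of any range when the first two neighbors dominate. Without such conditions the statement is false. For general quadratic forces, uniqueness holds up to a relative excess speed of order $M^{-2}$, this order is optimal, and the KdV branch can run into a degenerate wave.
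\end{abstract}

\noindent Keywords: \emph{lattice solitary waves, nonlocal coupling, uniqueness, nondegeneracy}

\noindent MSC (2020): 37K60, 37K40, 45G10

{\scriptsize\tableofcontents}

\section{Introduction}\label{sect:intro}

Solitary waves in Fermi--Pasta--Ulam chains are usually obtained in one of two ways. Variational methods, which go back to Friesecke and Wattis \cite{FW94}, produce waves of large amplitude but do not tell how many there are. The perturbation theory of Friesecke and Pego \cite{FP99} produces a locally unique branch close to the Korteweg--de Vries (KdV) soliton, but only near the speed of sound.

Both approaches have been carried over to nonlocal interactions. Herrmann and Mikikits-Leitner \cite{HML16} constructed the KdV branch for finite range and positive coefficients. Akpan and Wright \cite{AW25} allowed infinite range and coefficients of either sign, and Ingimarson and Pego \cite{IP25} treated slowly decaying power-law forces. Variational constructions of unimodal waves can be found in \cite{HM19,HMM26}. Much less has been published on uniqueness away from the sonic limit; see \cite{HM16} for the high-energy limit of nearest-neighbor chains and \cite{HM20} for a model problem. For very long harmonic interactions, numerical and formal studies indicate that several waves can share one speed \cite{MGM00,DXKV21}.

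Two questions are raised at the end of \cite{HML16}. Are the KdV waves unimodal and exponentially decaying? And does the squared speed remain a simple eigenvalue of the linearized problem, so that the branch continues uniquely? In this paper we answer the first question affirmatively. For the second we give a positive answer at all speeds for three classes of nonlocal chains, and a negative answer in general.

\subsection{Setting of the problem}

We study the lattice
\begin{align*}
\ddot u_j=\sum_{m=1}^M\Phi_m'(u_{j+m}-u_j)-\Phi_m'(u_j-u_{j-m})\,.
\end{align*}
For traveling waves $u_j(t)=U(j-ct)$ with $W:=U'\in\sL^2(\R)$, one integration gives
\begin{align}\label{eq:TW}
c^2W=\sum_{m=1}^M\cJ_m\Phi_m'(\cJ_mW)\,,\qquad(\cJ_mW)(x):=\int_{x-m/2}^{x+m/2}W(y)\dd y\,.
\end{align}
We call a chain \emph{quadratic} if
\begin{align}\label{eq:quadratic}
\Phi_m'(r)=\al_mr+\be_mr^2\,,\quad\al_m,\be_m\geq0\,,\quad a:=\sum_m\al_mm^4<\infty\,,\quad0<b:=\sum_m\be_mm^3<\infty\,.
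\end{align}
The following hypothesis is in force throughout.

\begin{assumption}[convex potentials]\label{ass}
Each $\Phi_m$ is twice continuously differentiable on $[0,\infty)$ with $\Phi_m'(0)=0$ and $\Phi_m''\geq0$. At least one $\Phi_m''$ is positive on $(0,\infty)$. The range $M$ is finite, except that $M=\infty$ is permitted for quadratic chains.
\end{assumption}

For every chain we write $\al_m:=\Phi_m''(0)$, define $a$ as in \eqref{eq:quadratic}, and consider supersonic speeds
\begin{align}\label{eq:speed}
c^2=c_0^2+\eps^2\,,\qquad c_0^2:=\sum_m\al_mm^2\,,\qquad\eps>0\,.
\end{align}
Here $\eps$ need not be small. A \emph{wave} is a nonnegative solution $0\neq W\in\sL^2(\R)$ of \eqref{eq:TW} with such a speed. For quadratic chains nonnegativity is automatic, see \S\ref{sect:conv}. A wave is \emph{nondegenerate} if $W'$ spans the $\sL^2$-kernel of
\begin{align}\label{eq:L}
\cL V:=c^2V-\sum_m\cJ_m(p_m\cJ_mV)\,,\qquad p_m:=\Phi_m''(\cJ_mW)\,.
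\end{align}
This is the simplicity property asked for in \cite{HML16}. Our concern is the statement
\begin{align}\label{U}\tag{U}
\text{up to shifts there is exactly one wave with speed $c$, and it is nondegenerate.}
\end{align}
Finally, we call a potential $\Phi$ \emph{moderate} if
\begin{align}\label{eq:moderate}
\Phi''(r)\ \text{is nondecreasing and}\ \Phi''(r)/r\ \text{is nonincreasing on }(0,\infty)\,.
\end{align}
This holds whenever $\Phi''$ is nonnegative and concave. Quadratic forces and Hertzian forces, with or without precompression, are therefore included. For moderate potentials we set $c_\infty^2:=\sum_mm^2\sup\Phi_m''$, which is infinite in these examples.

\subsection{Main result and outline of the proof}

The theorem in \cite{HML16} concerns finitely many forces $\Phi_m'(r)=\al_mr+\be_mr^2+\Psi_m'(r)$ with $\al_m,\be_m>0$ and $\Psi_m''(r)=O(r^2)$. In the variables
\begin{align}\label{eq:scaling}
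W(x)=\frac{\eps^2}{b}\,w(\la x)\,,\qquad\la^2:=\frac{12\eps^2}{a}\,,\qquad w_0(x):=\tfrac32\sech^2(x/2)\,,
\end{align}
it states that there is exactly one even wave with $\norm{w-w_0}_2+\norm{w-w_0}_\infty\leq C\eps^2$, provided that $\eps\leq\eps_*$. Both $C$ and $\eps_*$ depend on the chain. We prove the following.

\begin{result*}
There are absolute constants $\delta,\kappa,\Lambda,C>0$ with the following properties.
\begin{enumerate}
\item \emph{Shape.} After a shift, every wave is even and positive, with $W'<0$ on $(0,\infty)$. It decays exponentially if $M<\infty$.
\item \emph{All speeds.} Suppose that one of the following conditions holds:
\begin{itemize}
\item[(A)] $M=2$, and $\Phi_1$, $\Phi_2$ are moderate.
\item[(B)] $M<\infty$ is arbitrary, and $\Phi_1=\dots=\Phi_M$ is moderate. More generally, $\Phi_m=\mu_m\Phi$ with $\Phi$ moderate and $0\leq\mu_1\leq\dots\leq\mu_M$.
\item[(C)] $M\leq\infty$ is arbitrary, the chain is quadratic, and
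\begin{align*}
\sum_{m\geq3}\al_mm^4\leq\delta(\al_1+\al_2)\,,\qquad\sum_{m\geq3}\be_mm^3\leq\delta(\be_1+\be_2)\,.
\end{align*}
\end{itemize}
Then \eqref{U} holds for every $c\in(c_0,c_\infty)$, the even waves form a continuously differentiable curve in $\sL^2\cap\sL^\infty$, and there is no wave with $c\geq c_\infty$.
\item \emph{Uniform KdV regime.} For every quadratic chain of finite range $M$, \eqref{U} holds whenever $0<\eps\leq\kappa c_0/M$. The even wave then satisfies
\begin{align*}
\norm{w-w_0}_2+\norm{w-w_0}_\infty\leq C(M\eps/c_0)^2\,.
\end{align*}
\item \emph{Counterexamples.} The following chains all satisfy the hypotheses of \cite{HML16}.
\begin{itemize}
\item[(i)] For every finite $M\geq\Lambda$, some quadratic chain has two even waves with $\eps=\Lambda c_0/M$.
\item[(ii)] For every sufficiently large finite $M$, there is a quadratic chain whose KdV branch accumulates at a degenerate wave with $\eps\leq2c_0$.
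\item[(iii)] Given $2\leq M<\infty$ and $\al_m,\be_m,\eps>0$, there are $p\geq4$ and $\gamma_m>0$ such that the chain with forces $\al_mr+\be_mr^2+\gamma_mr^{p-1}$ has at least $M$ even waves with the speed \eqref{eq:speed}.
\end{itemize}
\end{enumerate}
\end{result*}

Part 1 applies to all waves from \cite{HML16}, since their strains stay in a region where $\Phi_m''>0$. Part 2 removes both the smallness of $\eps$ and the restriction to a neighborhood of the KdV soliton. By 4(i), the range of $\eps$ in part 3 is optimal up to the constant. By 4(iii), the growth restriction in (A) cannot be dropped.

The central step is a criterion for nondegeneracy. The operator $\cL$ is nonnegative on odd functions because $W'$ has a sign on the half-line. To treat even functions, pick at random a bond that covers the center of the wave, with probability proportional to its stiffness $p_m$. The center cuts this bond into two parts. If their lengths are negatively correlated in a suitable sense, then positivity passes from the odd functions to a hyperplane of even functions. We verify this correlation inequality in the cases (A) and (B) using only that $W$ is even and unimodal.

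Several other tools are borrowed. Part 1 uses moving planes for integral equations, cf.\ \cite{CLO06}. Deducing uniqueness from nondegeneracy by continuation follows Frank and Lenzmann \cite{FL13}. The local part of the KdV analysis adapts \cite{FP99,HML16,AW25}, and the optimization over unimodal functions comes from \cite{Her10}. For other nonlocal operators, even and odd eigenvalues have been compared by total positivity \cite{Alb92} and by polarization \cite{BBDG21}.

In \S\ref{sect:prelim} we determine the shape of all waves and derive a priori estimates. Nondegeneracy is proved in \S\ref{sect:nondeg} and the uniform KdV limit in \S\ref{sect:kdv}. These are combined in \S\ref{sect:cont}. The counterexamples and the remaining open cases are in \S\ref{sect:counter}, and the appendix lists the notation.

\section{Preliminaries and a priori estimates}\label{sect:prelim}

\subsection{Convolution operators}\label{sect:conv}

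Let $\sX$ be the space of even continuous functions in $\sL^2(\R)$ that vanish at infinity, with norm $\norm{\cdot}_2+\norm{\cdot}_\infty$. Let $\cC\subset\sL^2(\R)$ be the cone of even nonnegative functions that do not increase on $(0,\infty)$. The operator $\cJ_m$ is self-adjoint, has the symbol $m\sinc(mk/2)$, and preserves $\cC$. It satisfies $\norm{\cJ_mV}_q\leq m\norm{V}_q$ and $\norm{\cJ_mV}_\infty\leq\sqrt m\norm{V}_2$. For even $V\geq0$ we also have
\begin{align}\label{eq:half}
(\cJ_mV)(x)\geq\tfrac12(\cJ_mV)(0)\qquad\text{for }|x|\leq\tfrac12\,.
\end{align}
By \eqref{eq:TW}, any wave $W$ and its derivative are continuous, square integrable and vanish at infinity, and $\cL W'=0$. As in \cite{HML16}, the operator
\begin{align}\label{eq:B}
\cB:=c^2-\sum_m\al_m\cJ_m^2
\end{align}
can be inverted by a Neumann series. Thus $\cB^{-1}$ preserves $\cC$ and is the convolution with a positive measure of mass $\eps^{-2}$. For a quadratic chain, \eqref{eq:TW} reads $W=\cB^{-1}\sum_m\be_m\cJ_m(\cJ_mW)^2$, so every $\sL^2$-solution is nonnegative and integrable.

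\begin{lemma}[action on odd functions]\label{lem:odd}
Let $q_m\geq0$ be even and continuous with $\sum_mm^2\norm{q_m}_\infty<\infty$, and let one $q_m$ be positive. Then $\sum_m\cJ_mq_m\cJ_m$ acts on odd functions, restricted to $(0,\infty)$, through a continuous symmetric kernel $K^-\geq0$. Moreover,
\begin{align*}
K^-(x,x)>0\,,\qquad\int_0^\infty K^-(x,y)\dd y\leq\sum_mm^2\max_{|z-x|\leq m/2}q_m(z)\qquad\text{for }x>0\,.
\end{align*}
\end{lemma}

\begin{proof}
For odd $V$ and $x>0$, the value $(\cJ_mV)(x)$ is the integral of $V$ over $I_m(x):=(|x-m/2|,x+m/2)$. Since $y\in I_m(z)$ is equivalent to $z\in I_m(y)$, we get $K^-(x,y)=\sum_m\int_{I_m(x)\cap I_m(y)}q_m\dd z$. All claims follow from this formula.
\end{proof}

\subsection{Symmetry, unimodality, and decay}

\begin{theorem}[shape of waves]\label{thm:shape}
Part 1 of the main result holds. In particular, every wave is integrable.
\end{theorem}

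\begin{proof}
By \eqref{eq:TW} and Assumption \ref{ass}, the zero set of $W$ is open. It is also closed, so $W>0$.

\step{Two maximum principles} The odd function $D_t(x):=W(t-x)-W(t+x)$ satisfies
\begin{align*}
c^2D_t=\sum_m\cJ_m(q_m\cJ_mD_t)\,,
\end{align*}
where $q_m(z)$ is the mean of $\Phi_m''$ between $(\cJ_mW)(t-z)$ and $(\cJ_mW)(t+z)$. Lemma \ref{lem:odd} applies. Since $W$ vanishes at infinity and $c>c_0$, there are $L>0$ and $\theta\in(0,1)$, independent of $t$, such that $\int_0^\infty K^-(x,y)\dd y\leq\theta c^2$ for all $x>0$ outside
\begin{align*}
S_t:=\{x\geq0:\ |t-x|\leq L\ \text{or}\ |t+x|\leq L\}\,.
\end{align*}
For $M=\infty$ this uses dominated convergence in $m$. Hence $D_t$ cannot attain a negative minimum over $[0,\infty)$ outside $S_t$. In other words,
\begin{align}\label{eq:mp1}
D_t\geq0\text{ on }S_t\quad\Longrightarrow\quad D_t\geq0\text{ on }[0,\infty)\,.
\end{align}
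If $D_t\geq0$ on $(0,\infty)$, then its zero set there is open, because $K^-$ is positive near the diagonal. We also have $c^2D_t'(0)=2\sum_mq_m(m/2)\int_0^mD_t\dd x$. Therefore
\begin{align}\label{eq:mp2}
0\not\equiv D_t\geq0\text{ on }(0,\infty)\quad\Longrightarrow\quad D_t>0\text{ on }(0,\infty)\ \text{ and }\ -2W'(t)=D_t'(0)>0\,.
\end{align}

\step{Moving the center} For large $t$ we have $S_t=[t-L,t+L]$, and $D_t>0$ on this set. For very negative $t$ we have $D_t(-t)<0$. By \eqref{eq:mp1}, there is a smallest $t_*\in\R$ such that $D_t\geq0$ on $[0,\infty)$ for all $t\geq t_*$. Suppose that $D_{t_*}\not\equiv0$. Then \eqref{eq:mp2} and the continuity of $W'$ give $D_t\geq0$ on $[0,|t_*|+L+1]$ for all $t$ near $t_*$, and \eqref{eq:mp1} contradicts minimality. So $W$ is symmetric about $t_*$. A second center of symmetry would make $W$ periodic. Hence \eqref{eq:mp2} yields $W'(t)<0$ for all $t>t_*$.

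\step{Decay} Let $M<\infty$. For large $x$, monotonicity gives
\begin{align*}
c^2W(x)\leq\sum_mm\Phi_m'\big(mW(x-M)\big)\leq\theta'c^2W(x-M)
\end{align*}
with some $\theta'<1$. This implies exponential decay. Integrability for $M=\infty$ was noted in \S\ref{sect:conv}.
\end{proof}

\begin{corollary}[positivity on odd functions]\label{cor:odd}
Let $W$ be an even wave. Then $\skp{\cL V}{V}\geq0$ for all odd $V\in\sL^2(\R)$, with equality exactly for the multiples of $W'$.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:odd} with $q_m=p_m$. The function $Z:=-W'$ is positive on $(0,\infty)$ and solves $c^2Z(x)=\int_0^\infty K^-(x,y)Z(y)\dd y$. This gives the usual ground state identity
\begin{align*}
\skp{\cL V}{V}=\int_0^\infty\!\!\int_0^\infty K^-(x,y)Z(x)Z(y)\Big(\frac{V(x)}{Z(x)}-\frac{V(y)}{Z(y)}\Big)^2\dd x\dd y\,.
\end{align*}
The claim follows since $K^-$ is positive near the diagonal.
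\end{proof}

\subsection{Compactness and persistence}

In this subsection all functions $\Phi_m''$ are nondecreasing. Then $g(s):=\sum_mm\Phi_m'(ms)$ is convex, with $g'(0)=c_0^2$ and $g'(\infty)=c_\infty^2$.

\begin{lemma}[three estimates]\label{lem:est}
Let $W$ be an even wave. For $\ell\in\N$ and $L>\ell$ we have
\begin{align}\label{eq:tail}
\Big(1-\frac{\ell^2}{L^2}\Big)\sum_{m\leq\ell}m^2\Big(\Phi_m''\big(mW(L+\ell)\big)-\al_m\Big)\leq\min\Big\{c^2,\ \eps^2+\frac{a}{L^2}\Big\}\,.
\end{align}
For all $m$ and all $x\geq\frac12$ we have
\begin{align}\label{eq:harnack}
W(0)\leq2W(\tfrac12)\,,\qquad\Phi_m'\big(\tfrac14W(x)\big)\leq4c^2W(x+\tfrac12)\,.
\end{align}
Finally,
\begin{align}\label{eq:mass}
c^2\norm{W}_1\leq\int_\R g(W)\dd x\,,
\end{align}
which for quadratic chains reads $\eps^2\norm{W}_1\leq b\norm{W}_2^2$.
\end{lemma}

\begin{proof}
Let $V(x):=\sin(\pi x/L)$ for $|x|\leq L$ and $V:=0$ elsewhere. From $\sinc^2z\geq1-z^2/3$ and $\pi^2<12$ we get $\norm{\cJ_mV}_2^2\geq m^2(1-m^2/L^2)\norm{V}_2^2$. In particular, $\skp{\cB V}{V}/\norm{V}_2^2$ is at most the right-hand side of \eqref{eq:tail}. Corollary \ref{cor:odd} gives
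\begin{align*}
\sum_m\int_\R(p_m-\al_m)(\cJ_mV)^2\dd x\leq\skp{\cB V}{V}\,.
\end{align*}
Since $\cJ_mW\geq mW(L+m)$ on the support of $\cJ_mV$, we obtain \eqref{eq:tail}.

The first part of \eqref{eq:harnack} follows from \eqref{eq:half}. For the second, evaluate \eqref{eq:TW} at $x+\frac12$ and use $\cJ_mW\geq\frac14W(x)$ on $[x,x+\frac14]$. For \eqref{eq:mass}, integrate \eqref{eq:TW} and apply Jensen's inequality.
\end{proof}

\begin{lemma}[convergent chains]\label{lem:persist}
Fix a chain of finite range $\ell$ and a speed $c\in(c_0,c_\infty)$. Consider chains $\Phi_{m,n}$ and speeds $c_n\to c$. Suppose that $\Phi_{m,n}''\to\Phi_m''$ locally uniformly for $m\leq\ell$, and that any forces with $m>\ell$ are quadratic with $\sum_{m>\ell}(\al_{m,n}m^4+\be_{m,n}m^3)\to0$.
\begin{enumerate}
\item Any corresponding sequence of even waves $W_n$ has a subsequence that converges in $\sX$ to a wave of the fixed chain.
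\item Suppose that all even waves of the fixed chain with speed $c$ are nondegenerate. Then their number is finite. For large $n$, the $n$-th chain has the same number of even waves with speed $c_n$, and all are nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Compactness} The convex function $g(s)-c^2s$ is negative for small $s>0$ and tends to $+\infty$. Slightly to the left of its positive zero we find $\bar s$ with $g(\bar s)<c^2\bar s$ and $g'(\bar s)>c^2$. By \eqref{eq:tail}, there is $L$ such that $W_n(L+\ell)\leq\bar s$ for large $n$. Some $\Phi_m'$ with $m\leq\ell$ is unbounded, so finitely many applications of \eqref{eq:harnack} give $W_n(0)\leq C$.

By convexity, $g_n(s)\leq(c_n^2-\eta)s$ on $[0,\bar s]$ for some $\eta>0$ and all large $n$. Hence \eqref{eq:mass} implies $W_n(0)>\bar s$ and
\begin{align*}
\eta\norm{W_n}_1\leq2(L+\ell)\,g_n(W_n(0))\leq C\,.
\end{align*}
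Thus $W_n(x)\leq C/(1+|x|)$ by unimodality, and $\norm{W_n'}_\infty\leq C$ by \eqref{eq:TW}. The Arzel\`a--Ascoli theorem yields a subsequence that converges in $\sX$. Its limit is nonzero and solves \eqref{eq:TW}.

\step{Persistence} Extend the forces by $\Phi_m'(r):=\al_mr$ for $r<0$, and set $\cF(W):=c^2W-\sum_m\cJ_m\Phi_m'(\cJ_mW)$. This map is continuously differentiable on $\sX$. Its nontrivial zeros are exactly the even waves, because $\Phi_m'(r)\geq\al_mr$ and $\cB^{-1}$ preserves nonnegativity.

The derivative at a wave is $\cL$. It differs from $\cB$ by a compact operator, since $p_m-\al_m$ vanishes at infinity. Even $\sL^2$-kernel functions of $\cL$ belong to $\sX$. In view of Corollary \ref{cor:odd}, an even wave is therefore nondegenerate if and only if $\cL$ is invertible on $\sX$.

The even waves of the fixed chain thus form a compact and discrete set, which is finite. The maps $\cF_n$ converge to $\cF$ together with their derivatives, uniformly on bounded sets. By the contraction principle, a small ball around each wave contains exactly one zero of $\cF_n$ for large $n$, and the derivative there is invertible. The first assertion excludes waves outside these balls.
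\end{proof}

\section{Proof of the main result}\label{sect:proof}

\subsection{The linearized equation at arbitrary speed}\label{sect:nondeg}

Fix an even wave $W$. The operator $c^2-\cL$ has the kernel
\begin{align}\label{eq:K}
K(x,y):=\sum_m\int_{\{|z-x|<m/2,\ |z-y|<m/2\}}p_m(z)\dd z\,,
\end{align}
which is the total stiffness of the bonds $(z-m/2,z+m/2)$ that contain both $x$ and $y$. For $x,y\geq0$ we set
\begin{align}\label{eq:H}
H(x,y):=K(-x,y)\,,\qquad\phi(x):=K(0,x)\,.
\end{align}
For functions on $(0,\infty)$ we write $K[V,Y]$ and $H[V,Y]$ for the bilinear forms with these kernels, and $\phi[V]:=\int_0^\infty\phi V\dd x$.

\begin{theorem}[criterion for nondegeneracy]\label{thm:crit}
The wave $W$ is nondegenerate provided that
\begin{align}\label{eq:crit}
\phi(0)\,H[V,V]\leq\phi[V]^2\qquad\text{for all }0\leq V\in\sL^2(0,\infty)\,.
\end{align}
\end{theorem}

\begin{proof}
Up to a factor $2$, the quadratic forms of $\cL$ on even and on odd functions are
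\begin{align*}
q_{\mathrm{e}}(V)=c^2\norm{V}_2^2-K[V,V]-H[V,V]\,,\qquad q_{\mathrm{o}}(V)=c^2\norm{V}_2^2-K[V,V]+H[V,V]\,,
\end{align*}
where $V\in\sL^2(0,\infty)$.

\step{Positivity on a hyperplane} Let $0<x\leq y$. A bond that contains $0$ and $y$ also contains $x$, so $K(x,y)\geq\phi(y)$. Moreover, $\phi(x)<\phi(0)$. By symmetry we get, for all $x,y>0$,
\begin{align}\label{eq:Klower}
\phi(0)K(x,y)\geq\phi(x)\phi(y)\,,
\end{align}
with strict inequality whenever the right-hand side is positive.

Now let $V\neq0$ satisfy $\phi[V]=0$. Its positive and negative parts have a common value $t:=\phi[V_+]=\phi[V_-]$. From \eqref{eq:crit} and \eqref{eq:Klower} we obtain
\begin{align*}
q_{\mathrm{e}}(V)-q_{\mathrm{o}}(|V|)=4K[V_+,V_-]-2H[V_+,V_+]-2H[V_-,V_-]\geq\frac{4t^2-2t^2-2t^2}{\phi(0)}=0\,.
\end{align*}
If $t>0$, this inequality is strict, and $q_{\mathrm{o}}(|V|)\geq0$ by Corollary \ref{cor:odd}. If $t=0$, then $|V|$ is not a multiple of $Z=-W'$, so $q_{\mathrm{o}}(|V|)>0$. In both cases $q_{\mathrm{e}}(V)>0$.

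\step{Conclusion} We have $q_{\mathrm{e}}(Z)=-2H[Z,Z]<0$. If $V\neq0$ were an even kernel function of $\cL$, then $V$ and $Z$ would span a plane in $\sL^2(0,\infty)$ on which $q_{\mathrm{e}}\leq0$. This plane meets the hyperplane $\phi[\,\cdot\,]=0$ nontrivially, which contradicts the first step. The odd kernel is spanned by $W'$ according to Corollary \ref{cor:odd}.
\end{proof}

To verify \eqref{eq:crit}, we describe a bond of length $m$ through the origin by the lengths $s$ and $m-s$ of its two parts. Its stiffness is
\begin{align}\label{eq:P}
P_m(s):=\Phi_m''\big(\Omega(s)+\Omega(m-s)\big)\,,\qquad\Omega(s):=\int_0^sW\dd x\,,\qquad0\leq s\leq m\,.
\end{align}
In this notation,
\begin{align}\label{eq:Hphi}
\phi(x)=\sum_{m>x}\int_x^mP_m\dd s\,,\qquad H(x,y)=\sum_{m>x+y}\int_x^{m-y}P_m\dd s\,.
\end{align}
By Theorem \ref{thm:shape}, $\Omega$ is increasing and concave. The strain $\Omega(s)+\Omega(m-s)$ is therefore symmetric about $m/2$, and on $[0,m/2]$ it increases from $\Omega(m)$ to $2\Omega(m/2)\leq2\Omega(m)$. For moderate $\Phi_m$ we conclude that
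\begin{align}\label{eq:Pprop}
P_m(s)=P_m(m-s)\,,\qquad P_m\text{ is nondecreasing on }[0,m/2]\,,\qquad P_m\geq\tfrac12\max P_m\,.
\end{align}

\begin{lemma}[two neighbors]\label{lem:A}
In case (A), every even wave satisfies \eqref{eq:crit}.
\end{lemma}

\begin{proof}
Put $N_m:=\int_0^mP_m\dd s$ and $T_m(x):=N_m^{-1}\int_{\min\{x,m\}}^mP_m\dd s$, omitting an index with $N_m=0$. By \eqref{eq:Hphi} and the symmetry of $P_m$,
\begin{align*}
\phi=\sum_mN_mT_m\,,\qquad H(x,y)=\sum_mN_m\big(T_m(x)+T_m(y)-1\big)_+\,.
\end{align*}
Let $d(t):=\min\{t,1-t\}$. For $t,t'\in[0,1]$ we have
\begin{align*}
(t+t'-1)_+=tt'-\min\{tt',(1-t)(1-t')\}\leq tt'-d(t)d(t')\,.
\end{align*}
Given $V\geq0$, set $e_m:=\int_0^\infty T_mV\dd x$ and $s_m:=\int_0^\infty d(T_m)V\dd x$. Then
\begin{align*}
\phi[V]=\sum_mN_me_m\,,\qquad H[V,V]\leq\sum_mN_m(e_m^2-s_m^2)\,.
\end{align*}
This proves the claim if only one index is present. Otherwise,
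\begin{align*}
\phi(0)H[V,V]-\phi[V]^2&\leq N_1N_2(e_1-e_2)^2-(N_1+N_2)(N_1s_1^2+N_2s_2^2)\\
&\leq N_1N_2\big((e_1-e_2)^2-(s_1+s_2)^2\big)\,.
\end{align*}
So it suffices to show that $|T_1-T_2|\leq d(T_1)+d(T_2)$ pointwise.

This is clear for $x\leq\frac12$, where both $T_m(x)$ are at least $\frac12$, and for $x\geq1$, where both are at most $\frac12$. For $\frac12<x<1$ we have $T_1(x)\leq\frac12\leq T_2(x)$, and the claim becomes $T_2(x)-\frac12\leq T_1(x)$. By \eqref{eq:Pprop},
\begin{align*}
T_2(x)-\tfrac12\leq(1-x)\frac{P_2(1)}{N_2}\,,\qquad T_1(x)\geq(1-x)\frac{P_1(1)}{N_1}\,.
\end{align*}
At $s=1$ the strain is maximal for $m=2$ and minimal for $m=1$. Since $\Phi_m''(r)/r$ does not increase, we get
\begin{align*}
\frac{N_2}{P_2(1)}\geq\int_0^2\frac{\Omega(s)+\Omega(2-s)}{2\Omega(1)}\dd s\geq\frac{2}{\Omega(1)}\int_0^1\Omega\dd s=\int_0^1\frac{\Omega(s)+\Omega(1-s)}{\Omega(1)}\dd s\geq\frac{N_1}{P_1(1)}\,.
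\end{align*}
This completes the proof.
\end{proof}

\begin{lemma}[proportional potentials]\label{lem:B}
In case (B), every even wave satisfies $\phi(0)H(x,y)\leq\phi(x)\phi(y)$ for all $x,y>0$, and hence \eqref{eq:crit}.
\end{lemma}

\begin{proof}
\step{Reduction} Put $h:=\Phi''$ and $\om(s,s'):=h(\Omega(s)+\Omega(s'))$, which is nondecreasing in both variables. In this proof $P_m(s)$ stands for $\om(s,m-s)$, without the factor $\mu_m$.

Give the points $(s,s')=(s,m-s)$ the weights $\mu_mP_m(s)\dd s$. Let $E_{--}$, $E_{-+}$, $E_{+-}$, $E_{++}$ be the total weights of the four quadrants around $(x,y)$, where the signs are those of $s-x$ and $s'-y$. By \eqref{eq:Hphi}, their sum is $\phi(0)$, and
\begin{align*}
H(x,y)=E_{++}\,,\qquad\phi(x)=E_{++}+E_{+-}\,,\qquad\phi(y)=E_{++}+E_{-+}\,.
\end{align*}
The claim is therefore equivalent to $E_{--}E_{++}\leq E_{-+}E_{+-}$.

Assume $x\leq y$ and write $x+y=n+\tau$ with an integer $n$ and $0\leq\tau<1$. We may suppose $1\leq n<M$, since otherwise $E_{--}E_{++}=0$. Let $E$ be the value of $E_{--}$ when all $\mu_m$ are replaced by $1$. For $j>n$ define
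\begin{align*}
r_j:=\int_x^{j-y}P_j\,,\quad u_j:=\int_0^xP_j\,,\quad v_j:=\int_0^yP_j\,,\qquad\text{and let}\quad u_n:=\int_0^{(x-\tau)_+}P_n\,,\quad v_n:=\int_0^{y-\tau}P_n\,.
\end{align*}
Then
\begin{align*}
E_{--}\leq\mu_nE\,,\qquad E_{++}=\sum_{j>n}\mu_jr_j\,,\qquad E_{-+}\geq\sum_{j\geq n}\mu_ju_j\,,\qquad E_{+-}\geq\sum_{j\geq n}\mu_jv_j\,.
\end{align*}
As the $\mu_m$ do not decrease, it suffices to prove
\begin{align}\label{eq:hook}
Er_j\leq u_jv_j+\sum_{n\leq i<j}(u_jv_i+u_iv_j)\qquad\text{for all }j>n\,.
\end{align}

\step{Products with indices above $n$} The intervals that contribute to $E$ have total length $\int_0^x(\lfloor s+y\rfloor-\lfloor s\rfloor)\dd s$. The integrand is $1$-periodic, has mean $y$, and is nondecreasing on $(0,1)$. So this length is at most $xy$, and $E\leq xy\,\om(x,y)$.

Let $i,j>n$ and put
\begin{align*}
\xi:=\Omega(x)\leq\xi':=\Omega(i-y)\,,\qquad\eta:=\Omega(y)\leq\eta':=\Omega(j-x)\,,\qquad\rho:=\xi+\eta'\,,\qquad\sigma:=\xi'+\eta\,.
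\end{align*}
For $s\leq x$ we have $\Omega(s)+\Omega(j-s)\geq\xi s/x+\eta'$. This, its analogue for $v_i$, and \eqref{eq:moderate} give
\begin{align*}
u_j\geq x\,\frac{h(\rho)}{\rho}\big(\tfrac12\xi+\eta'\big)\,,\qquad v_i\geq y\,\frac{h(\sigma)}{\sigma}\big(\xi'+\tfrac12\eta\big)\,.
\end{align*}
Both $\rho$ and $\sigma$ lie between $\xi+\eta$ and $\xi'+\eta'$, so \eqref{eq:moderate} also yields
\begin{align*}
h(\xi+\eta)\,h(\xi'+\eta')\leq\frac{h(\rho)h(\sigma)}{\rho\sigma}\,(\xi'+\eta')\min\{\rho,\sigma\}\,.
\end{align*}
Since $(\xi'+\eta')\min\{\rho,\sigma\}\leq\xi'\rho+\eta'\sigma\leq2(\frac12\xi+\eta')(\xi'+\frac12\eta)$, we arrive at
\begin{align}\label{eq:prod}
E\,\om(i-y,j-x)\leq2u_jv_i\qquad\text{for all }i,j>n\,.
\end{align}

\step{Products with index $n$} We claim that
\begin{align}\label{eq:left}
(1-2\tau)_+E\leq xv_n+yu_n\,.
\end{align}
Let $\tau<\frac12$, and note that $P_m(s)\leq P_n(s)$ for $s\leq m\leq n$. If $x\geq\frac12$, then $x+y\leq4xy$, and \eqref{eq:Pprop} gives
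\begin{align*}
xv_n+yu_n\geq\big(xy-\tfrac12\tau(x+y)\big)\max P_n\geq(1-2\tau)\,xy\max P_n\geq(1-2\tau)E\,.
\end{align*}
If $x<\frac12$, put $t:=\min\{\tau,x\}$. Using \eqref{eq:Pprop} and $y-\tau=n-x$ we find
\begin{align*}
E\leq\big((n-1)x+t\big)P_n(x)\,,\qquad v_n\geq\big(n-\tfrac32x\big)P_n(x)\,.
\end{align*}
It remains to check that $t(1-2t)\leq x(1-\frac32x)$ for $t\leq x\leq\frac12$. This holds at $x=t$ and at $x=\frac12$, and the right-hand side is concave in $x$.

\step{Covering argument} Fix $j>n$ and let $\bar P$ be the maximum of $P_j$ on $[x,j-y]$. From each end of this interval cut off $j-n-1$ consecutive pieces of length $\frac12$, labeled $i=n+1,\dots,j-1$ from the outside in. A middle piece of length $1-\tau$ remains.

For $x\leq s\leq i-y$ we have $P_j(s)\leq\om(i-y,j-x)$. This covers the left piece with label $i$, except for a part of length $(\tau-\frac12)_+$ when $i=n+1$. On that part we use $P_j\leq\bar P\leq\om(n+1-y,j-x)+\frac12\bar P$, which holds because $\om(n+1-y,j-x)\geq P_j(x)\geq\frac12\bar P$. The right pieces are treated in the same way. Since $2(1-\tau)+(2\tau-1)_+=1+(1-2\tau)_+$ and $\bar P\leq\om(j-y,j-x)$, summation gives
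\begin{align*}
2r_j\leq\sum_{n<i<j}\big(\om(i-y,j-x)+\om(j-y,i-x)\big)+\om(j-y,j-x)+(1-2\tau)_+\bar P\,.
\end{align*}
Multiply by $E/2$ and apply \eqref{eq:prod} to all terms but the last. For the last term use \eqref{eq:left} together with $u_j\geq\frac12x\bar P$ and $v_j\geq\frac12y\bar P$. The result is \eqref{eq:hook}.
\end{proof}

\subsection{The KdV limit with uniform constants}\label{sect:kdv}

We now consider quadratic chains with $c_0>0$. Let $\cA_\eta:=\eta^{-1}\cJ_\eta$ denote averaging over intervals of length $\eta$. Under the scaling \eqref{eq:scaling}, equation \eqref{eq:TW} becomes
\begin{align}\label{eq:scaled}
\cD w=\cQ[w]\,,\qquad\cD:=\id+\sum_m\al_mm^2\frac{\id-\cA_{\la m}^2}{\eps^2}\,,\qquad\cQ[w]:=\sum_m\frac{\be_mm^3}{b}\cA_{\la m}(\cA_{\la m}w)^2\,.
\end{align}
The symbol of $\cD$ is
\begin{align}\label{eq:symbol}
D(k)=1+k^2\sum_m\frac{\al_mm^4}{a}\,\zeta(\la mk)\,,\qquad\zeta(z):=\frac{12\big(1-\sinc^2(z/2)\big)}{z^2}\,.
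\end{align}

\begin{lemma}[local mass of the nonlinear term]\label{lem:local}
For every $\eps>0$, every even wave satisfies $\int_{-1}^1\cQ[w]\dd x\leq5w(0)$.
\end{lemma}

\begin{proof}
The function $\zeta$ is the Fourier transform of the probability density $2(1-|x|)_+^3$. Hence $\cD w=w-v''$, where $v$ is the convolution of $w$ with an even probability density. Thus $0\leq v\leq w(0)$ and $v''=w-\cQ[w]\leq w(0)$. From $0\leq v(2)\leq v(1)+v'(1)+\frac12w(0)$ we get $-v'(1)\leq\frac32w(0)$. Therefore $\int_{-1}^1\cQ[w]\dd x=\int_{-1}^1w\dd x-2v'(1)\leq5w(0)$.
\end{proof}

\begin{theorem}[uniform KdV regime]\label{thm:kdv}
There are absolute constants $\kappa,C>0$ such that a quadratic chain satisfies \eqref{U} whenever
\begin{align}\label{eq:small}
\eps\ell\leq\kappa c_0\,,\qquad\sum_{m>\ell}\al_mm^4\leq\kappa a\,,\qquad\sum_{m>\ell}\be_mm^3\leq\kappa b
\end{align}
holds for some $\ell\in\N$. If in addition $M\leq\ell$, then the even wave satisfies $\norm{w-w_0}_\sX\leq C(\eps\ell/c_0)^2$.
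\end{theorem}

\begin{proof}
Consider any sequence of chains and parameters that satisfy \eqref{eq:small} with $\kappa\to0$. It suffices to prove the assertions for all late members, with $C$ independent of the sequence. We suppress the index and put $e:=\eps/c_0$. Since $c_0^2\leq a\leq2\ell^2c_0^2$, we have $\sqrt6\,e/\ell\leq\la\leq\sqrt{12}\,e$. Consequently,
\begin{align}\label{eq:limits}
e\ell\to0\,,\qquad\la\ell\to0\,,\qquad e^2/\la\to0\,.
\end{align}

\step{Convergence of the inverse operator} By \eqref{eq:symbol}, $D(k)\to1+k^2$ locally uniformly. The bound $1-\sinc^2z\geq C^{-1}\min\{z^2,1\}$ gives
\begin{align*}
CD(k)\geq1+\min\{k^2,(\la\ell)^{-2}\}+e^{-2}\min\{\la^2k^2,1\}\,.
\end{align*}
Write $\cD^{-1}=\nu\id+\,G\,*$ with $\nu:=\eps^2/c^2\leq e^2$. Then
\begin{align*}
0\leq\widehat G(k)=\frac{\sum_m\al_mm^2\sinc^2(\la mk/2)}{c^2D(k)}\leq\frac{\min\{1,4(\la k)^{-2}\}}{D(k)}\,.
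\end{align*}
For $|k|\leq(\la\ell)^{-1}$ this is at most $C/(1+k^2)$. The integral over all other $k$ is at most
\begin{align*}
C\int_\R\frac{\dd k}{(\la\ell)^{-2}+e^{-2}\la^2k^2}+C\int_{|k|>1/\la}\frac{e^2\dd k}{\la^2k^2}\leq Ce\ell+C\frac{e^2}{\la}\to0\,.
\end{align*}
So $\widehat G\to(1+k^2)^{-1}$ in $\sL^1\cap\sL^\infty$. It follows that $G\to G_0:=\frac12\exp(-|\cdot|)$ uniformly, and that $\cD^{-1}\to G_0\,*$ in the operator norm of $\sX$.

\step{Local existence and uniqueness} The quadratic maps $\cQ$ are uniformly bounded on $\sX$, and $\cQ[w]\to w^2$ for each fixed $w\in\sX$. We also have
\begin{align*}
\big|(\cA_\eta w_0)(\cA_\eta V)-\cA_\eta(w_0V)\big|\leq C\eta\,\cA_\eta|V|\,,\qquad\norm{\cA_\eta^2G_0-G_0}_1\leq C\eta\,.
\end{align*}
We use these bounds with $\eta=\la m$ for $m\leq\ell$; the remaining terms of $\cQ$ have total weight at most $\kappa$. It follows that the map $w\mapsto w-\cD^{-1}\cQ[w]$ has, at $w_0$, a value that tends to zero and a derivative that converges in norm to $V\mapsto V-2G_0*(w_0V)$.

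The limit operator is invertible on $\sX$. Indeed, it is a compact perturbation of the identity, and all decaying solutions of $V''=V-2w_0V$ are multiples of the odd function $w_0'$. By the contraction principle, a fixed ball around $w_0$ eventually contains exactly one solution $w$ of \eqref{eq:scaled}. It corresponds to a nondegenerate wave, and
\begin{align*}
\norm{w-w_0}_\sX\leq C\norm{\cD w_0-\cQ[w_0]}_\sX\,,
\end{align*}
because $\cD^{-1}$ has norm at most $1$. If $M\leq\ell$, then Taylor expansion and $w_0-w_0''=w_0^2$ bound the right-hand side by $C(\la\ell)^2\leq12C(e\ell)^2$.

\step{Bounds for arbitrary waves} Now let $w$ be the rescaled profile of any even wave. Estimate \eqref{eq:tail}, with $L/\la$ in place of $L$, gives
\begin{align}\label{eq:wtail}
\limsup w(2L)\leq\tfrac12+6L^{-2}\qquad\text{for each fixed }L>0\,.
\end{align}
It remains to exclude a narrow spike at the origin. The function $F:=\cQ[w]$ lies in $\cC$. By \eqref{eq:half} we have $F\geq\frac12F(0)$ on $[-\la/2,\la/2]$, so Lemma \ref{lem:local} yields $F(0)\leq10w(0)/\la$. Split
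\begin{align*}
F=(F-F(1))_++\min\{F,F(1)\}\,.
\end{align*}
By the same lemma, both the integral of the first summand and the total variation of the second are at most $5w(0)$. From $w=\nu F+G*F$ we deduce
\begin{align*}
w(0)-w(x)\leq w(0)\Big(\frac{10\nu}{\la}+5\norm{G-G(\cdot+x)}_\infty+5|x|\norm{G}_\infty\Big)\leq w(0)\big(5|x|+o(1)\big)
\end{align*}
for fixed $x$. Taking $x=\frac1{10}$ and using \eqref{eq:wtail}, we find $w(0)\leq C$.

Next, \eqref{eq:mass} reads $\norm{w}_1\leq\norm{w}_2^2$, which implies $w(0)\geq1$. By \eqref{eq:wtail} we eventually have $w(12)\leq\frac34$. Hence $\norm{w}_1\leq\frac34\norm{w}_1+24w(0)^2$, and $\norm{w}_1\leq C$.

\step{Conclusion} The functions $F$ are bounded in $\sL^1\cap\sL^\infty$, so $w-G_0*F\to0$ in $\sX$. The functions $G_0*F\in\cC$ are uniformly Lipschitz and bounded in $\sL^1$, and therefore precompact in $\sX$. Every limit point $w_\infty$ of the profiles $w$ is even and satisfies $w_\infty-w_\infty''=w_\infty^2$ and $w_\infty(0)\geq1$. So $w_\infty=w_0$. All even waves thus eventually lie in the ball from the second step, and \eqref{U} follows from Theorem \ref{thm:shape}.
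\end{proof}

Part 3 of the main result is the case $\ell=M$.

\subsection{Continuation to all speeds}\label{sect:cont}

\begin{theorem}[global uniqueness]\label{thm:global}
Part 2 of the main result holds.
\end{theorem}

\begin{proof}
\step{Cases (A) and (B)} Fix $c\in(c_0,c_\infty)$. Take the reference forces $\tilde\Phi_m'(r):=r+r^2$ in case (A) and $\tilde\Phi_m'(r):=\mu_m(r+r^2)$ in case (B). By Theorem \ref{thm:kdv}, the reference chain satisfies \eqref{U} at some speed $\tilde c$. For $0\leq t\leq1$ consider the potentials $(1-t)\Phi_m+t\tilde\Phi_m$ and the squared speed $(1-t)c^2+t\tilde c^2$.

These chains satisfy (A) or (B), respectively, and each speed lies strictly between the corresponding values of $c_0$ and $c_\infty$. All waves along the path are nondegenerate by Theorem \ref{thm:crit} and Lemmas \ref{lem:A} and \ref{lem:B}. By Lemma \ref{lem:persist}, the number of even waves is locally constant in $t$. It equals one at $t=1$, and hence also at $t=0$. Together with Theorem \ref{thm:shape} this proves \eqref{U}.

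\step{Case (C)} Suppose that \eqref{U} fails along a sequence of chains and speeds with $\delta\to0$. Multiplying the forces and the profile by constants, we may assume $c=1$ and $b=1$. This does not affect (C). Theorem \ref{thm:kdv} with $\ell=2$ shows that eventually $2\eps>\kappa c_0$, so $c_0$ stays away from $1$. Along a subsequence, $\al_1,\al_2,\be_1,\be_2$ converge to the coefficients of a quadratic chain with $M=2$, $b=1$ and $c_0<1$. This chain satisfies \eqref{U} at speed $1$ by case (A). Lemma \ref{lem:persist} now gives a contradiction.

\step{Remaining assertions} The even wave is continuously differentiable in $c$ by the implicit function theorem. For supersonic $c\geq c_\infty$ we have $g(s)<c^2s$ for all $s>0$, so \eqref{eq:mass} rules out waves.
\end{proof}

\subsection{Multiple and degenerate waves}\label{sect:counter}

We first construct several waves with the same speed. Fix $M<\infty$, positive $\al_m$, $\be_m$, $\eps$, and $p\geq3$. Equip $\sL^2(\R)$ with the equivalent scalar product $\skp{V}{Y}_\cB:=\skp{\cB V}{Y}$, and let
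\begin{align*}
\cK:=\{W\in\cC:\ \norm{W}_\cB\leq1\}\,.
\end{align*}
This set is convex and weakly compact. On $\cK$ we have $(\cJ_mW)(x)\leq C(1+|x|)^{-1/2}$, so $W\mapsto\norm{\cJ_mW}_p$ is weakly continuous there by dominated convergence. We define
\begin{align}\label{eq:Pm}
\cP_m(W):=\frac{\norm{\cJ_mW}_p^p}{S_m}\,,\qquad S_m:=\max_{W\in\cK}\norm{\cJ_mW}_p^p\,.
\end{align}
The Riesz rearrangement inequality \cite[Theorem 3.7]{LL01} states that $\iint f_1(x)f_2(x-y)f_3(y)\dd x\dd y$ does not decrease when nonnegative functions $f_i$ are replaced by their symmetric decreasing rearrangements. Replacing $W$ by the rearrangement of $|W|$ therefore does not increase $\norm{W}_\cB$ and does not decrease $\norm{\cJ_mW}_p$. Hence
\begin{align}\label{eq:riesz}
\cP_m(W)^{1/p}\leq\norm{W}_\cB\qquad\text{for all }W\in\sL^2(\R)\,.
\end{align}

\begin{lemma}[competing bonds]\label{lem:multi}
Let $I\subset\{1,\dots,M\}$ have $n\geq2$ elements. Suppose that $\min\{\cP_m,\cP_{m'}\}\leq\theta<1/n$ on $\cK$ for all distinct $m,m'\in I$. Then there are $\gamma_m$, positive for $m\in I$ and zero otherwise, such that the chain with forces $\al_mr+\be_mr^2+\gamma_mr^{p-1}$ has at least $n$ even waves with speed $c$.
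\end{lemma}

\begin{proof}
Put $\cP:=\sum_{m\in I}\cP_m$ and $\cR(W):=\frac13\sum_m\be_m\norm{\cJ_mW}_3^3$. For $\eta\geq0$ and $0\neq W\in\cK$ define
\begin{align*}
E_\eta(W):=\max_{t>0}\big(\tfrac12t^2-t^p\cP(W)-\eta t^3\cR(W)\big)\,.
\end{align*}
The maximizer $t$ is unique, and $E_\eta(W)$ is a smooth function of $\cP(W)$ and $\eta\cR(W)$ that decreases strictly in $\cP(W)$.

Fix $\theta'\in(\theta,1/n)$. The sets $\cK_m:=\{W\in\cK:\cP_m(W)\geq\theta'\}$ with $m\in I$ are disjoint and weakly compact. On $\cK_m$ we have $\max\cP\geq1$, whereas $\cP\leq n\theta'<1$ wherever $\cP_m=\theta'$. For small $\eta>0$, the minimum of $E_\eta$ over $\cK_m$ is therefore attained at some $W$ with $\cP_m(W)>\theta'$.

Let $t$ be the corresponding maximizer, and let $0\neq F\in\cC$ be the $\sL^2$-gradient of $\cP+\eta\cR$ at $tW$. The gradient of $E_\eta$ at $W$ is $-tF$. Minimality thus gives $\skp{F}{Y}\leq\skp{F}{W}$ for all $Y\in\cK$. Choose $Y=\cB^{-1}F/\norm{\cB^{-1}F}_\cB\in\cK$. The equality case of the Cauchy--Schwarz inequality forces $W=Y$. The optimality of $t$ means $t=\skp{F}{W}=\norm{\cB^{-1}F}_\cB$, so $\cB(tW)=F$.

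Hence $\eta tW$ is a wave for $\gamma_m:=p\eta^{2-p}/S_m$, $m\in I$. The $n$ waves obtained in this way are distinct, since their normalizations lie in different sets $\cK_m$.
\end{proof}

\begin{theorem}[nonuniqueness]\label{thm:multi}
Parts 4(i) and 4(iii) of the main result hold.
\end{theorem}

\begin{proof}
\step{Quadratic forces} Let $p=3$, $M\geq\Lambda\geq2$, and $\eps=\Lambda/M$. Choose positive coefficients with $c_0=1$ and $a\leq2$. All constants $C$ in this step are absolute. The symbol of $\cB$ lies between $\eps^2$ and $\eps^2+k^2/6$. Testing with $(1-|x|/L)_+$ for $L=1/\eps$ and for $L=M$, we find
\begin{align*}
S_1^{1/3}\geq\frac{(\Lambda/M)^{1/6}}{C\eps}\,,\qquad S_M^{1/3}\geq\frac{M^{5/6}}{C\eps}\,.
\end{align*}
Split $W\in\cK$ into the parts $W^{\mathrm{lo}}$ and $W^{\mathrm{hi}}$ with frequencies $|k|$ below and above $k_*:=\sqrt\Lambda/M$. Since $\norm{W}_2\leq1/\eps$, the inequalities of Hausdorff--Young and H\"older give
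\begin{align*}
\norm{\cJ_1W^{\mathrm{lo}}}_3\leq Ck_*^{1/6}/\eps\,,\qquad\norm{\cJ_MW^{\mathrm{hi}}}_3\leq Ck_*^{-5/6}/\eps\,.
\end{align*}
Combined with \eqref{eq:riesz}, this yields
\begin{align*}
\cP_1(W)^{1/3}\leq\norm{W^{\mathrm{hi}}}_\cB+C\Lambda^{-1/12}\,,\qquad\cP_M(W)^{1/3}\leq\norm{W^{\mathrm{lo}}}_\cB+C\Lambda^{-5/12}\,.
\end{align*}
The two parts are $\cB$-orthogonal, so one of them has norm at most $2^{-1/2}$. For a large absolute constant $\Lambda$ we obtain $\min\{\cP_1,\cP_M\}\leq(2^{-1/2}+C\Lambda^{-1/12})^3<\frac12$. Lemma \ref{lem:multi} with $I=\{1,M\}$ proves 4(i).

\step{Steep forces} Let $\chi_m$ be the indicator function of $[-m/2,m/2]$, and put $Y_m:=\cB^{-1}\chi_m/\norm{\cB^{-1}\chi_m}_\cB\in\cK$. For $W\in\cK$ we have $\norm{\cJ_mW}_\infty=\skp{W}{\chi_m}$. Hence $\norm{\cJ_mW}_\infty/\norm{\cJ_mY_m}_\infty=\skp{W}{Y_m}_\cB$. As $p\to\infty$,
\begin{align*}
\norm{\cJ_mW}_p\leq\norm{\cJ_mW}_\infty^{1-2/p}(m/\eps)^{2/p}\,,\qquad S_m^{1/p}\geq\norm{\cJ_mY_m}_p\to\norm{\cJ_mY_m}_\infty\,.
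\end{align*}
So $\cP_m(W)^{1/p}\leq\skp{W}{Y_m}_\cB+o(1)$ uniformly on $\cK$. For $m\neq m'$ it follows that
\begin{align*}
\min\{\cP_m,\cP_{m'}\}\leq\big(\tfrac12\norm{Y_m+Y_{m'}}_\cB+o(1)\big)^p\to0\,,
\end{align*}
because $Y_m$ and $Y_{m'}$ are distinct unit vectors. Lemma \ref{lem:multi} with $I=\{1,\dots,M\}$ and a large integer $p$ proves 4(iii).
\end{proof}

These additional waves need not lie on the KdV branch. The next theorem shows that the branch itself can degenerate. The example combines long-range harmonic forces with a short-range nonlinearity, as suggested by the computations in \cite{MGM00,DXKV21}.

\begin{theorem}[breakdown of the continuation]\label{thm:fold}
Let $M$ be sufficiently large, and consider a quadratic chain with positive coefficients such that
\begin{align*}
\al_1=\dots=\al_M\,,\qquad c_0=1\,,\qquad\be_1=1\,,\qquad\sum_{m\geq2}\be_mm^3\leq1/M\,.
\end{align*}
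Then there is no continuous family $(0,2]\ni\eps\mapsto W\in\sX$ of waves. Moreover, part 4(ii) of the main result holds for this chain.
\end{theorem}

\begin{proof}
Let $W$ be an even wave with $\eps\leq2$. All constants $C$ are absolute. We use that $\sum_m\al_mm\leq2/M$, that $1\leq b\leq1+1/M$, and that $M^2/3\leq a\leq M^2$. The last bound gives $\sqrt{12}\,\eps\leq\la M\leq6\eps$.

\step{A gap in the mass} Estimate \eqref{eq:tail} with $\ell=1$ and $L=3$ yields $W(4)\leq\frac35c^2$. Then \eqref{eq:harnack} with $m=1$ yields $W(0)\leq C$. For $x\geq5$, equation \eqref{eq:TW} gives
\begin{align*}
c^2W(x)\leq\frac{2\norm{W}_1+W(0)^2}{M}+W(x-1)^2\leq\frac{C(\norm{W}_1+1)}{M}+\tfrac35c^2W(x-1)\,.
\end{align*}
By iteration, $W(x)\leq C(\norm{W}_1+1)/M+C(3/5)^{|x|}$ for all $x$. Inserting this into \eqref{eq:mass} we obtain
\begin{align}\label{eq:gap}
\eps^2\norm{W}_1\leq C\,\frac{\norm{W}_1(\norm{W}_1+1)}{M}+C\,.
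\end{align}
For $\eps=2$ we have $W\leq3$ outside $[-4,4]$. So \eqref{eq:mass} gives $4\norm{W}_1\leq3b\norm{W}_1+C$, and hence
\begin{align}\label{eq:end}
\norm{W}_1\leq C\qquad\text{for }\eps=2\,.
\end{align}

\step{A gap in the amplitude} Suppose that $W(0)\leq\frac14$. Differentiating \eqref{eq:TW} gives
\begin{align*}
\norm{W'}_\infty\leq\tfrac2MW(0)+2bW(0)\norm{W'}_\infty\,,
\end{align*}
so $\norm{W'}_\infty\leq8W(0)/M$. Thus $W\geq\frac12W(0)$ on $[-M/16,M/16]$. In particular, $\cQ[w](x)\geq\frac18w(0)^2$ for $|x|\leq\la(M/16-1)$, and this interval is contained in $[-1,1]$. Lemma \ref{lem:local} gives $w(0)\leq C/(\la M)$. We also have $W(0)\geq\eps^2/b$ by \eqref{eq:mass}. Altogether,
\begin{align}\label{eq:start}
W(0)\leq\tfrac14\quad\Longrightarrow\quad W(0)\leq C_1\eps\quad\text{and}\quad\norm{W}_1\geq M\eps^2/32
\end{align}
with an absolute constant $C_1$.

\step{No continuous family} Fix $\eps_1\in(0,2)$ with $C_1\eps_1<\frac14$, and suppose that a continuous family exists. By Theorem \ref{thm:kdv}, $W(0)\to0$ as $\eps\to0$. By \eqref{eq:start}, $W(0)$ cannot reach $\frac14$ on $(0,\eps_1]$. For large $M$ we thus have $\norm{W}_1>\sqrt M$ at $\eps_1$, while $\norm{W}_1<\sqrt M$ at $\eps=2$ by \eqref{eq:end}. The mass $\norm{W}_1=\eps^{-2}\sum_m\be_mm\norm{\cJ_mW}_2^2$ is continuous along the family. So it equals $\sqrt M$ for some $\eps\in[\eps_1,2]$. Then \eqref{eq:gap} gives $\eps_1^2\sqrt M\leq C$, which is false for large $M$.

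\step{A degenerate wave} Let $(0,\bar\eps)$ be the maximal interval to which the KdV waves extend as a continuous family of nondegenerate even waves. We have shown that $\bar\eps\leq2$. By Lemma \ref{lem:persist}, the family accumulates at a wave as $\eps\nearrow\bar\eps$. If this wave were nondegenerate, the implicit function theorem would extend the family beyond $\bar\eps$.
\end{proof}

Theorems \ref{thm:shape}, \ref{thm:kdv}, \ref{thm:global}, \ref{thm:multi} and \ref{thm:fold} together prove the main result.

Some cases remain open. Property \eqref{U} holds for all quadratic chains and all speeds if $M\leq2$, and this fails for large $M$, but we do not know the largest $M$ for which it is true. The constants $\delta$ and $\kappa$ come from compactness arguments and are not explicit. Finally, cubic and exponential forces are not moderate. If \eqref{eq:moderate} holds only on $(0,r_*]$, one can replace $\Phi''(r)$ by $\Phi''(r_*)r/r_*$ for $r>r_*$. In the cases (A) and (B) this gives uniqueness and nondegeneracy among all waves with strains at most $r_*$, but it says nothing about larger waves.

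\appendix
\section*{List of symbols}
\addcontentsline{toc}{section}{List of symbols}

\begin{tabular}{lll}
$\al_m$, $\be_m$, $a$, $b$ & force coefficients and their moments & \eqref{eq:quadratic}\\
$c_0$, $\eps$, $c_\infty$ & sound speed, supersonicity, limiting speed & \eqref{eq:speed}, below \eqref{eq:moderate}\\
$W$, $w$, $w_0$, $\la$ & profile, rescaled profile, KdV soliton, inverse width & \eqref{eq:TW}, \eqref{eq:scaling}\\
$\sX$, $\cC$ & space of even functions, unimodal cone & \S\ref{sect:conv}\\
$\cJ_m$, $\cB$, $\cL$ & bond integral, linear part, linearization & \eqref{eq:TW}, \eqref{eq:B}, \eqref{eq:L}\\
$K$, $H$, $\phi$ & kernels of the linearization & \eqref{eq:K}, \eqref{eq:H}\\
$\Omega$, $P_m$ & primitive of $W$, stiffness of a central bond & \eqref{eq:P}\\
$\cD$, $\cQ$ & rescaled linear and quadratic parts & \eqref{eq:scaled}\\
$\cP_m$ & normalized bond energies & \eqref{eq:Pm}
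\end{tabular}

\end{document}
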